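# Savage without state independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent ranks acts, and what an outcome is worth to her may depend on the state. We prove that if her ranking satisfies three of the seven postulates of Savage (1954), namely order (P1), the sure-thing principle (P2), and small-event continuity (P6), then it has an additive representation that is unique up to positive affine transformation (Theorem 1). The outcomes form an arbitrary set, the events need only form an algebra, and the acts need not be simple. It follows that over simple acts, deleting P4 from Savage's system yields monotone state-dependent utility, while deleting P3 yields expected utility with a signed probability. If P6 is replaced by pointwise continuity and the absence of atoms, then the representation is a state-dependent expected utility (Theorem 2). Under P6 alone, it need not be an integral.

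## 1 Introduction

### 1.1 Overview

We consider an agent who chooses among *acts*, each of which assigns an outcome to every state. In the theory of Savage (1954), two postulates make her tastes independent of the state: P3 requires her to rank outcomes in the same way given every event, and P4 requires her to rank bets on events in the same way whatever the prizes. Both are doubtful when the state describes her health or the weather. The sure-thing principle P2 is not open to this objection, as it only asks her to ignore the states in which two acts agree. If we keep order, the sure-thing principle, and Savage's continuity postulate P6, but discard state independence, must she still evaluate an act by adding up contributions from disjoint events?

The answer is known to be yes in models with more structure. Additivity can be obtained from lotteries (Anscombe and Aumann, 1963; Fishburn, 1970), or from outcomes that are connected or that allow indifferences to be solved exactly (Debreu, 1960; Krantz, Luce, Suppes, and Tversky, 1971; Vind, 2003). On Savage's state space, Wakker and Zank (1999) remove P4 when outcomes are real numbers and the preference is increasing and continuous in them, and Berton, Doldi, and Maggis (2024) sharpen their integral representation. The closest result is that of Hill (2010), who allows finitely many outcomes and removes both P3 and P4. With technical axioms of his own in place of P6, he obtains a representation by a measure on the product of states and outcomes. For rankings of events, which amount to preferences with two outcomes, Mackenzie (2025) removes monotonicity from the theorem of Villegas (1964) and obtains a countably additive signed measure. To our knowledge, the question has remained unanswered for Savage's own postulates, even with two outcomes.

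We prove that the answer is yes: P1, P2, and P6 imply a real-valued additive representation (Theorem 1). No topology, solvability, or countable additivity is assumed. It suffices to impose P6 for one reference outcome, and a slight weakening of this condition is also necessary for the representation that we obtain. The theorem covers acts with infinitely many outcomes, for which Savage introduces a further postulate P7. For simple acts, we deduce exactly what is left of his theory without P4 (Corollary 1) and without P3 (Corollary 2). The latter is a counterpart, without lotteries, of the signed expected utility that Brandenburger, Ghirardato, Pennesi, and Stanca (2024) develop in the Anscombe–Aumann model.

In applications, the representation is usually written $\int u(s,f(s))\,dP(s)$. We show that on an atomless state space, this form is characterized by P1, P2, and pointwise continuity (Theorem 2). Here the outcomes may form any complete separable metric space, including a finite one, and no monotonicity is required.

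### 1.2 Illustrative example: the farmer

**The story.** A farmer must commit to a plan that says, for each level of winter rainfall $s\in[0,1)$, whether her field will be left fallow, sown with wheat, or sown with rice. She might, for instance, maximize expected profit under the uniform distribution, where the three uses yield $0$, $2-s$, and $1+s$. She then violates P3, because wheat is better than rice only in dry years. She also violates P4: if she may sow in only half of the states, then she chooses the dry half for wheat and the wet half for rice. Yet she satisfies P1, P2, and P6. Suppose now that we know only which postulates she satisfies.

**Scenario 1.** Suppose she distinguishes only dry years from wet years, and ranks her nine plans by the following scores.

| | fallow if wet | wheat if wet | rice if wet |
|---|---|---|---|
| **fallow if dry** | 0 | 2 | 4 |
| **rice if dry** | 1 | 3 | 7 |
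| **wheat if dry** | 5 | 6 | 8 |

Every row and every column is increasing, so P1 and P2 hold. She prefers wheat in dry years alone to rice in wet years alone, and she prefers wheat in wet years alone to rice in dry years alone. Additivity would force her to prefer always sowing wheat to always sowing rice, but she has the opposite preference. Thus P1 and P2 do not suffice; by Kraft, Pratt, and Seidenberg (1959), they do not suffice even with two outcomes. Theorem 1 says that no such table can occur inside a preference that also satisfies P6.

**Scenario 2.** Suppose that only wheat and fallow are available, and that the events are the finite unions of intervals $[a,b)$ with endpoints in $\mathbb Q(\sqrt2)$. If $A$ has length $p+q\sqrt2$ with $p$ and $q$ rational, let $P(A)=p-q\sqrt2$. The farmer evaluates sowing on $A$ by $P(A)$. Cutting an event into $n$ parts of equal length divides its value by $n$, so she satisfies P1, P2, and P6.

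However, an interval of length $(\sqrt2-1)^n$ has value $(-\sqrt2-1)^n$. Every nonempty event therefore contains both arbitrarily good and arbitrarily bad events. The same happens for Borel sets of positive length if we extend $p+q\sqrt2\mapsto p-q\sqrt2$ to a $\mathbb Q$-linear map on $\mathbb R$.

**Discussion.** The second farmer is eccentric, but she shows what a proof must handle. By the uniqueness in Theorem 1, all of her additive representations are unbounded. Hence the three postulates do not imply a representation by a countably additive measure, even on a $\sigma$-algebra. The state space cannot be separated into a part where sowing is good and a part where it is bad. Moreover, a subevent of an unimportant event can be very important, so we cannot take common refinements of the partitions that P6 provides.

## 2 Model

### 2.1 Axioms

Let $\mathcal A$ be an algebra of subsets of a set $S$ of *states*; its members are *events*. A *partition* is always a finite partition into events, and its *cells* may be empty. Let $X$ be a set of *outcomes*. For $f,g:S\to X$ and an event $E$, let $f_Eg$ agree with $f$ on $E$ and with $g$ on $E^c$.

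**Definition:** A *domain* is a nonempty set $\mathcal F$ of functions from $S$ to $X$, called *acts*, such that $f_Eg\in\mathcal F$ whenever $f,g\in\mathcal F$ and $E\in\mathcal A$. A *preference* is a binary relation $\succsim$ on a domain. An event $E$ is *null* if $f_Eh\sim h$ for all acts $f$ and $h$.

The leading domains are the set of all measurable acts and the set of *simple* acts, which are constant on each cell of some partition of $S$. We identify outcomes with constant acts, and whenever we mention P3–P6 we assume that these belong to the domain.

**Definition:** A preference satisfies

- *P1* if it is complete and transitive;
- *P2* if $f_Eh\succsim g_Eh$ implies $f_Eh'\succsim g_Eh'$, for all acts $f,g,h,h'$ and each event $E$;
- *P3* if for each non-null $E$, all outcomes $x,y$, and each act $h$, we have $x\succsim y$ if and only if $x_Eh\succsim y_Eh$;
- *P4* if for all outcomes with $x\succ y$ and $x'\succ y'$ and all events $A,B$, we have $x_Ay\succsim x_By$ if and only if $x'_Ay'\succsim x'_By'$;
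- *P5* if $x\succ y$ for some outcomes $x,y$; and
- *P6* if for all acts with $f\succ g$ and each outcome $x$, there is a partition of $S$ whose cells $E$ all satisfy $x_Ef\succ g$ and $f\succ x_Eg$.

We need P6 only for a single *reference act* $o$, such as leaving the field fallow.

**Definition:** Let $o\in\mathcal F$. A preference satisfies *P6 at $o$* if whenever $f\succ g$, there is a partition of $S$ whose cells satisfy $o_Ef\succ g$, and there is a possibly different partition of $S$ whose cells satisfy $f\succ o_Eg$.

Clearly P6 implies P6 at each constant act. With two outcomes, acts can be identified with events and $o$ with $\emptyset$, and our axioms take the following form.

**Definition:** A *ranking* is a complete and transitive relation $\succsim$ on an algebra of events that is *separable*: if $C$ is disjoint from $A\cup B$, then $A\succsim B$ if and only if $A\cup C\succsim B\cup C$. A ranking is *trimmable* if whenever $A\succ B$,

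- there is a partition of $A$ whose cells satisfy $A\setminus E\succ B$, and
- there is a partition of $B$ whose cells satisfy $A\succ B\setminus E$.

The last two axioms are used only for Theorem 2.

**Definition:** Suppose $X$ is a metric space. A preference satisfies

- *continuity* if for each act $g$, the sets $\{f: f\succsim g\}$ and $\{f: g\succsim f\}$ are closed in $\mathcal F$ under pointwise limits of sequences; and
- *no atoms* if each non-null event can be partitioned into two non-null events.

### 2.2 Representations

A real function $V$ *represents* a relation $\succsim$ if $a\succsim b$ is equivalent to $V(a)\ge V(b)$.

**Definition:** A *charge* is a finitely additive function $\mu:\mathcal A\to\mathbb R$, which may take both signs and may be unbounded. It is a *probability charge* if it is non-negative and $\mu(S)=1$. It is *divisible* if for each $\varepsilon>0$, each event has a partition whose cells satisfy $|\mu(E)|<\varepsilon$.

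**Definition:** A function $V:\mathcal F\to\mathbb R$ is *additive* if for all acts $f,g$ and each event $E$,
$$V(f_Eg)+V(g_Ef)=V(f)+V(g).$$
Given a reference act $o$, the *contribution* of $f$ is the set function $\mu_f(E)=V(f_Eo)-V(o)$.

Applying the displayed identity to an arbitrary act and $o$ shows that each contribution is a charge and that $V(f_Eg)=V(o)+\mu_f(E)+\mu_g(E^c)$. In particular, if the domain contains the constant acts, then for each simple act $f$,
$$V(f)=V(o)+\sum_{x\in f(S)}\mu_x\big(f^{-1}(x)\big).$$
Thus $\mu_x(E)$ plays the role of the product of the probability of $E$ and the utility of $x$ given $E$.

## 3 Results

We start from Savage's theorem on qualitative probability. Its validity for algebras is due to Wakker (1981), who completed an argument of Niiniluoto (1972); see also Kopylov (2007).

**Theorem W (Wakker, 1981):** Fix a ranking on an algebra such that $S\succ\emptyset$ and each event satisfies $A\succsim\emptyset$. Suppose that whenever $A\succ B$, there is a partition of $S$ whose cells satisfy $A\succ B\cup E$. Then the ranking is represented by a probability charge.

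Wakker assumes that the ranking is fine and tight, and both properties follow directly from the partition condition (Savage, 1954, Section 3.3). Our first result dispenses with the requirement that $A\succsim\emptyset$.

**Proposition 1:** A ranking is trimmable if and only if it is represented by a divisible charge. In this case, every charge that represents it is a positive multiple of that one.

The proof is in Appendix C. Our main result passes from two outcomes to arbitrary acts.

**Theorem 1:** Fix a domain and a reference act $o$. A preference satisfies P1, P2, and P6 at $o$ if and only if it has an additive representation whose contributions are all divisible. In this case, any two additive representations are positive affine transformations of each other. In particular, each preference that satisfies P1, P2, and P6 has an additive representation.

The proof is in Appendix D, and Section 4.3 gives a sketch. We can now restore the state-independence postulates one at a time.

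**Corollary 1:** A preference over simple acts satisfies P1, P2, P3, and P6 if and only if it is represented by $\sum_x\mu_x(f^{-1}(x))$ for charges $(\mu_x)_{x\in X}$ such that

- each difference $\mu_x-\mu_y$ is divisible and is either non-negative or non-positive, and
- the differences that are not identically zero all vanish on the same events.

**Corollary 2:** A preference over simple acts satisfies P1, P2, P4, P5, and P6 if and only if it is represented by $\sum_x u(x)P(f^{-1}(x))$ for a non-constant $u:X\to\mathbb R$ and a divisible charge $P$ with $P(S)=1$. In this case, $P$ is unique and $u$ is unique up to positive affine transformation.

The proofs are in Appendix E. Hartmann (2020) shows that P3 is redundant in Savage's full system, which includes P7. Corollary 2 describes the preferences over simple acts that appear when both are omitted, and Scenario 2 shows that $P$ can be unbounded.

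Our second theorem gives the integral form.

**Theorem 2:** Let $\mathcal A$ be a $\sigma$-algebra, let $X$ be a complete separable metric space, and let $\mathcal F$ be the set of all measurable acts. Fix a preference with $f\succ g$ for some acts $f,g$. It satisfies P1, P2, continuity, and no atoms if and only if it is represented by
$$V(f)=\int_S u(s,f(s))\,dP(s),$$
where $P$ is an atomless countably additive probability, $u:S\times X\to\mathbb R$ is measurable in the state and continuous in the outcome, and the integrand is integrable for each act.

The proof is in Appendix F. As usual with state-dependent utility, $P$ is not identified, since a positive density can be moved between $P$ and $u$. Theorem 2 is a many-outcome counterpart of Theorem 1 of Mackenzie (2025). It complements the results of Wakker and Zank (1999) and Berton, Doldi, and Maggis (2024), which allow atoms but require real outcomes and monotonicity.

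## 4 Technique

### 4.1 Signs and reflections

**Definition:** Fix a ranking. An event $A$ is *positive* if $A\succ\emptyset$, *negative* if $A\prec\emptyset$, and *neutral* if $A\sim\emptyset$. A subalgebra is *sorted by* one of its events $H$ if none of its events inside $H$ is positive and none of its events inside $H^c$ is negative. The *reflection* of the ranking in $H$ is defined by
$$A\succsim^*B\iff A\triangle H\succsim B\triangle H.$$

When the whole algebra is sorted by $H$, the pair $(H^c,H)$ is an ordinal Hahn decomposition. The technique of reducing a non-monotone ranking to monotone ones through such a decomposition is due to Mackenzie (2025), who constructs it from monotone continuity. As Scenario 2 shows, we can hope for one only on subalgebras.

The reverse of a trimmable ranking is trimmable, because reversal exchanges the two requirements in the definition. Each statement about positive events therefore has a *mirror image* about negative events.

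### 4.2 Restrictions

**Definition:** Fix a reference act $o$. The *restriction* of $f$ to $E$ is the act $f[E]=f_Eo$. An act is *supported in* $E$ if it agrees with $o$ on $E^c$. We write $A\succsim_fB$ if $f[A]\succsim f[B]$, and we say that $f$ is *active on* $D$ if $f[E]\not\sim o$ for some event $E\subseteq D$.

Under P1 and P2, each $\succsim_f$ is a ranking. Under P6 at $o$ it is also trimmable, since $o_E(f[A])=f[A\setminus E]$.

### 4.3 Proof sketch

After some basic lemmas (Appendix A), we show that under a trimmable ranking, each non-neutral event can be cut into small pieces that all have its sign (Appendix B). Given a finite subalgebra, let $H$ be the union of its negative atoms. By repeatedly cutting atoms in this way, we obtain a countable subalgebra that is sorted by $H$ and on which the reflection satisfies the hypotheses of Theorem W. Different finite subalgebras lead to incompatible choices of $H$, but the resulting charges obey uniform bounds, and a limit of them represents the whole ranking (Appendix C).

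For acts, this gives one charge for each $\succsim_f$, determined up to scale. We fix the scales by splicing acts together, and obtain an additive $V$ that correctly compares any two restrictions of a single act. Two acts supported in the same event can then be compared by placing between them an act supported in its complement, which is a familiar device in conjoint measurement. A partition into three cells makes the complements large enough to compare arbitrary acts (Appendix D). We never need a partition that is fine for two acts at once.

The corollaries follow from uniqueness (Appendix E). For Theorem 2, we derive P6 at $o$, take densities of the contributions, and show that they can be chosen to vary continuously with the outcome (Appendix F).

## Appendix A - Basic lemmas

In this appendix, we prove one lemma about rankings and two about charges. The first is from Savage's exercises, and Mackenzie (2025, Lemmas 1 and 2) verifies that this form holds without monotonicity. We include the short argument.

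**Lemma 1:** Fix a ranking.

(a) If $A\cap A'=B\cap B'=\emptyset$, $A\succsim B$, and $A'\succsim B'$, then $A\cup A'\succsim B\cup B'$. The conclusion is strict if either hypothesis is.

(b) If $A,B\subseteq Y$, then $A\succsim B$ if and only if $Y\setminus B\succsim Y\setminus A$.

**Proof:** For (a), separability gives
$$(A\setminus B')\cup A'\succsim (A\setminus B')\cup B'=A\cup(B'\setminus A)\succsim B\cup(B'\setminus A).$$
The event $A\cap B'$ is disjoint from both ends of this chain, and adding it gives the result. In (b), both comparisons are equivalent to $A\setminus B\succsim B\setminus A$. ∎

**Lemma 2:** Let $\mu$ be a divisible charge, let $A$ be an event, let $\theta_1,\dots,\theta_n\ge0$ sum to one, and let $\varepsilon>0$. Then $A$ has a partition $A_1,\dots,A_n$ with $|\mu(A_i)-\theta_i\mu(A)|<\varepsilon$ for each $i$. In particular, each number between $0$ and $\mu(A)$ is a limit of values of $\mu$ on subevents of $A$.

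**Proof:** The case $\mu(A)=0$ is trivial, so by symmetry assume $\mu(A)>0$. Partition $A$ into $E_1,\dots,E_m$ with $|\mu(E_j)|<\varepsilon$. Let $s_j=\mu(E_1\cup\dots\cup E_j)$ and $t_i=(\theta_1+\dots+\theta_i)\mu(A)$, with $s_0=t_0=0$. For $i<n$, let $j_i$ be the least $j$ with $s_j\ge t_i$, and let $j_n=m$. Then $0=j_0\le\dots\le j_n$ and $0\le s_{j_i}-t_i<\varepsilon$. Take $A_i$ to be the union of the $E_j$ with $j_{i-1}<j\le j_i$. ∎

**Lemma 3:** Let $\lambda_1,\dots,\lambda_n$ be divisible charges, and let $D_1,\dots,D_n$ be events such that each $\lambda_i$ is nonzero on some subevent of $D_i$. Then there are pairwise disjoint events $C_i\subseteq D_i$ with $\lambda_i(C_i)\ne0$.

**Proof:** By Lemma 2, each $D_i$ contains $n$ disjoint events on which $\lambda_i$ is nonzero. Consider the finite algebra generated by all $n^2$ of these events. For each $i$, at least $n$ of its atoms lie in $D_i$ and have nonzero $\lambda_i$-value. Choose distinct atoms $C_1,\dots,C_n$ one at a time. ∎

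## Appendix B - Cutting events without changing their signs

In this appendix, we fix a trimmable ranking and prove three lemmas about it.

**Lemma 4:** Each positive event can be partitioned into any given number of positive events. Moreover, if $W$ and $G$ are positive, then $W$ has a partition into positive cells $E$ with $E\prec G$.

**Proof:**

∘ **Step 1:** If a positive event has a partition into cells ranked strictly below $G$, then it has such a partition with positive cells.

Take such a partition with as few cells as possible. A cell that is not positive cannot be the only cell. Merging it with another cell $E$ gives an event ranked no higher than $E$, which contradicts minimality. □

∘ **Step 2:** If $G$ is positive and $G\subseteq Y$, then $Y$ has a partition into cells $E\prec G$.

Since $Y\succ Y\setminus G$, there is a partition of $Y$ whose cells satisfy $Y\setminus E\succ Y\setminus G$. Now apply Lemma 1(b). □

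Taking $Y=G$ and using Step 1, each positive event can be partitioned into at least two positive events, and so by merging into exactly two. Repeating this proves the first assertion of the lemma.

∘ **Step 3:** Prove the second assertion.

By Steps 1 and 2, it suffices to find a positive $G'\subseteq W$ with $G'\precsim G$. Suppose instead that every positive subevent of $W$ is ranked strictly above $G$.

By Step 2, $W\cup G$ has a partition into some number $m$ of cells ranked strictly below $G$. Next, partition $G$ into positive events $G_1$ and $G_2$, and let $U=G_1\setminus W$. Since $U\cup G_2\succ U$, there is a partition of $U$ whose cells $K$ satisfy $U\cup G_2\succ U\setminus K$, or equivalently $K\cup G_2\succ\emptyset$. Treat $G_2\setminus W$ in the same way. We obtain a partition $K_1,\dots,K_k$ of $G\setminus W$ such that for each $l$, there is $j\in\{1,2\}$ with $K_l\cap G_j=\emptyset$ and $K_l\cup G_j\succ\emptyset$.

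Now partition $W$ into positive events $D_1,\dots,D_{m+k}$. Each satisfies $D_i\succ G\succ G_j$ for both $j$, so separability gives $K_l\cup D_{m+l}\succ\emptyset$ for each $l$. Therefore
$$W\cup G=(D_1\cup\dots\cup D_m)\cup\bigcup_{l=1}^k(K_l\cup D_{m+l})\succ D_1\cup\dots\cup D_m.$$
But each $D_i$ is ranked strictly above each of the $m$ cells of $W\cup G$, so Lemma 1(a) gives the opposite strict comparison. ∎

**Lemma 5:** If $A\succ B$, then either there is a positive $G\subseteq A$ with $A\setminus G\succ B$, or there is a negative $G\subseteq B$ with $A\succ B\setminus G$.

**Proof:** Either $A$ is positive or $B$ is negative. In the first case, the partition of $A$ given by trimmability has a positive cell. In the second, the partition of $B$ has a negative cell. ∎

**Lemma 6:** Let $A\succ B$.

(a) Each positive $W\subseteq B^c$ has a partition into positive cells $E$ with $A\succ B\cup E$.

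(b) Each negative $W\subseteq B$ has a partition into negative cells $E$ with $A\succ B\setminus E$.

**Proof:** For (a), take $G$ from Lemma 5. Suppose first that $G\subseteq A$ is positive. By Lemma 4, partition $W$ into positive cells $E\prec G$. Then $A=(A\setminus G)\cup G\succ B\cup E$ by Lemma 1(a).

Suppose instead that $G\subseteq B$ is negative. Since $W\succ W\cup G$, there is a partition of $W$ whose cells $K$ satisfy $W\setminus K\succ W\cup G$, or equivalently $K\cup G\prec\emptyset$. Fix a positive cell $K$, and use Lemma 4 to partition $W$ into positive cells $E\prec K$. Then $E\cup G\prec K\cup G\prec\emptyset$, so
$$B\cup E=(B\setminus G)\cup(G\cup E)\prec B\setminus G\prec A.$$

For (b), Lemma 1(b) shows that the reverse ranking places $A^c$ strictly above $B^c$. Applying (a) to that ranking, we can partition $W$ into negative cells $E$ with $B^c\cup E\succ A^c$. By Lemma 1(b) again, $A\succ B\setminus E$. ∎

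## Appendix C - Local Hahn decompositions and charge representations

In this appendix, we prove Proposition 1. We first treat finite subalgebras.

**Proposition 2:** Fix a trimmable ranking. Its restriction to each finite subalgebra $\mathcal B$ is represented by a charge on $\mathcal B$.

**Proof:** If every atom of $\mathcal B$ is neutral, use the zero charge. Otherwise, let $H$ be the union of the negative atoms, so that $\mathcal B$ is sorted by $H$, and let $\succsim^*$ be the reflection in $H$. Below, "sorted" means sorted by $H$.

∘ **Step 1:** The reflection is a ranking, $S\succ^*\emptyset$, and $A\succsim^*\emptyset$ for each $A$ in a sorted subalgebra.

Completeness and transitivity are inherited. If $C$ is disjoint from $A\cup B$, then adding $C$ to both $A$ and $B$ changes neither of the two set differences between $A\triangle H$ and $B\triangle H$. This gives separability. We have $H^c\succsim\emptyset\succsim H$ with at least one comparison strict, so $S\succ^*\emptyset$. Finally, in a sorted subalgebra,
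$$A\triangle H=(H\setminus A)\cup(A\setminus H)\succsim H\setminus A\succsim H.\quad\square$$

∘ **Step 2:** Let $\mathcal C$ be a finite sorted subalgebra, and let $A,B\in\mathcal C$ satisfy $A\succ^*B$. Then $\mathcal C$ is contained in a finite sorted subalgebra whose atoms $E$ all satisfy $A\succ^*B\cup E$.

Write $A'=A\triangle H$ and $B'=B\triangle H$, so that $A'\succ B'$. Consider each atom $W$ of $\mathcal C$.

- If $W\subseteq B$ or $W$ is neutral, then $(B\cup W)\triangle H\sim B'$. Leave $W$ intact.
- If $W\subseteq B^c$ is positive, then it is disjoint from $H$ and from $B'$, and $(B\cup E)\triangle H=B'\cup E$ for each $E\subseteq W$. Partition $W$ by applying Lemma 6(a) to $A'\succ B'$.
- If $W\subseteq B^c$ is negative, then it lies in $H$ and in $B'$, and $(B\cup E)\triangle H=B'\setminus E$ for each $E\subseteq W$. Partition $W$ by applying Lemma 6(b) to $A'\succ B'$.

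Each new atom has the sign of the old atom that contains it, so the algebra they generate is sorted. □

∘ **Step 3:** Conclude.

Let $\mathcal C_0=\mathcal B$. Given $\mathcal C_n$, apply Step 2 successively to its finitely many pairs with $A\succ^*B$. This gives a finite sorted $\mathcal C_{n+1}\supseteq\mathcal C_n$ that contains a suitable partition of $S$ for each of those pairs. The union $\mathcal C_\infty$ is a sorted algebra, and on it $\succsim^*$ satisfies the hypotheses of Theorem W. Let $\pi$ be a probability charge on $\mathcal C_\infty$ that represents $\succsim^*$. Since $(A\triangle H)\triangle H=A$, the original ranking is represented on $\mathcal C_\infty$ by
$$A\mapsto\pi(A\triangle H)-\pi(H)=\pi(A\setminus H)-\pi(A\cap H),$$
which is a charge. ∎

**Proof of Proposition 1:** If a divisible charge $\mu$ represents the ranking and $A\succ B$, then partitions of $A$ and $B$ with $|\mu(E)|<\mu(A)-\mu(B)$ show that the ranking is trimmable. Conversely, fix a trimmable ranking. If all events are neutral, then the zero charge is the only representing charge. Assume therefore that some event $R$ is not neutral.

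For each finite subalgebra $\mathcal B$ containing $R$, use Proposition 2 to choose a representing charge $\mu_{\mathcal B}$ on $\mathcal B$ with $|\mu_{\mathcal B}(R)|=1$. We say that a statement holds *eventually* if it holds for all $\mathcal B$ that contain some fixed finite collection of events.

∘ **Step 1:** For all non-neutral $A$ and $G$, there is $n$ such that eventually $|\mu_{\mathcal B}(A)|\le n|\mu_{\mathcal B}(G)|$.

If $A$ and $G$ have the same sign, this follows from Lemma 4 or its mirror image. Otherwise, by symmetry, let $A$ be positive and $G$ negative. Partition $G$ into negative events $G_1$ and $G_2$. One of $A\cap G_1$ and $A\setminus G_1$ is positive, so some positive event is disjoint from some $G_j$. Applying Lemma 6(a) to $\emptyset\succ G_j$ gives an event $G'$ with
$$G'\cap G_j=\emptyset,\qquad G'\succ\emptyset\succ G'\cup G_j.\tag{1}$$
Eventually $0<\mu_{\mathcal B}(G')<|\mu_{\mathcal B}(G_j)|<|\mu_{\mathcal B}(G)|$. Now apply the case of equal signs to $A$ and $G'$. □

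∘ **Step 2:** Some charge represents the ranking.

Fix an ultrafilter on the finite subalgebras containing $R$ that includes every set of the form $\{\mathcal B:\mathcal B\supseteq\mathcal B_0\}$. Comparing with $R$ in Step 1, for each $A$ the numbers $\mu_{\mathcal B}(A)$ are eventually bounded. If $A$ is not neutral, they are also eventually bounded away from zero. Their limit $\mu(A)$ along the ultrafilter therefore defines a charge that is strictly positive on positive events, is strictly negative on negative events, and satisfies $\mu(A)\ge\mu(B)$ whenever $A\succsim B$.

If $A\succ B$, take $G$ from Lemma 5. Then either $\mu(A)>\mu(A\setminus G)\ge\mu(B)$ or $\mu(A)\ge\mu(B\setminus G)>\mu(B)$. Hence $\mu$ is a representation. □

∘ **Step 3:** The charge $\mu$ is divisible.

Let $W$ be positive and let $\varepsilon>0$. Partition $W$ into more than $\mu(W)/\varepsilon$ positive events. One of them, $G$, satisfies $\mu(G)<\varepsilon$, and Lemma 4 then partitions $W$ into cells with values in $(0,\varepsilon)$. Negative events are symmetric, and neutral events need not be cut. □

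∘ **Step 4:** Each representing charge $\nu$ is a positive multiple of $\mu$.

Let $A$ and $G$ be positive with $t=\mu(A)/\mu(G)>1$. By Lemma 2, $A$ can be partitioned into $\lfloor t\rfloor+1$ cells ranked strictly below $G$, and also into $\lceil t\rceil-1$ cells ranked strictly above $G$. Hence $(t-1)\nu(G)<\nu(A)<(t+1)\nu(G)$, so
$$1-\frac1t<\frac{\nu(A)/\mu(A)}{\nu(G)/\mu(G)}<1+\frac1t.$$
Apply this to two positive events with the same $G$, and let $\mu(G)$ tend to zero. It follows that $\nu/\mu$ is a constant $c^+>0$ on positive events. Likewise it is a constant $c^->0$ on negative events, and both charges vanish on neutral events. If both signs occur, then the events in (1) give
$$c^+\mu(G')+c^-\mu(G_j)=\nu(G'\cup G_j)=c^-\big(\mu(G')+\mu(G_j)\big),$$
so $c^+=c^-$. ∎

## Appendix D - Additive representation

In this appendix, we prove Theorem 1.

**Proof of Theorem 1:** Suppose $V$ is an additive representation with divisible contributions. Then P1 holds, and P2 holds because $V(f_Eh)-V(g_Eh)=\mu_f(E)-\mu_g(E)$. Since $V(o_Ef)=V(f)-\mu_f(E)$, divisibility gives P6 at $o$.

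Conversely, assume the three axioms. By Proposition 1, each $\succsim_f$ is represented by a divisible charge $\lambda_f$. We say that an identity between charges holds *within* $D$ if it holds on all subevents of $D$. The uniqueness in Proposition 1, applied to the algebra of subevents of $D$, gives the following fact.

> (U) If $f$ and $g$ agree on $D$, then $\lambda_f=c\lambda_g$ within $D$ for some $c>0$. If $f$ is active on $D$, then $c$ is unique.

If no act is active on $S$, then every act is indifferent to $o$ and the theorem is trivial. Otherwise, fix an act $r$ that is active on $S$.

∘ **Step 1:** Put the charges on a common scale.

Let $f$ be active on $S$. A *link* for $f$ is a triple $(D,D',k)$ such that $D$ and $D'$ are disjoint events, $f$ is active on $D$, $r$ is active on $D'$, and $k$ is an act that agrees with $f$ on $D$ and with $r$ on $D'$. Links exist by Lemma 3. By (U), a link determines $\alpha,\beta>0$ such that
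$$\lambda_k=\alpha\lambda_f\text{ within }D,\qquad\lambda_k=\beta\lambda_r\text{ within }D'.$$

We claim that $\alpha/\beta$ is the same for all links for $f$. By (U) applied to $D\cup D'$, it does not depend on $k$ once $D$ and $D'$ are given. It is also unchanged if we shrink $D$ and $D'$ while preserving activity. Given two links, we may therefore assume by Lemma 3 that their four events $D_1,D_1',D_2,D_2'$ are pairwise disjoint. Both ratios then equal that of the link $(D_1\cup D_2,\ D_1'\cup D_2',\ f_{D_1\cup D_2}r)$, which proves the claim.

Define $\mu_f=(\alpha/\beta)\lambda_f$. If $f$ is not active on $S$, define $\mu_f=0$. □

∘ **Step 2:** If $f$ and $g$ agree on $E$, then $\mu_f=\mu_g$ within $E$.

If $f$ is not active on $E$, then both charges vanish within $E$. Otherwise, Lemma 3 gives a link $(D,D',k)$ for $f$ with $D\subseteq E$. This is also a link for $g$, with the same $\beta$, so $\mu_f=\lambda_k/\beta=\mu_g$ within $D$. By (U), $\mu_f$ and $\mu_g$ are proportional within $E$. Since $f$ is active on $D$, the constant of proportionality is one. □

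Define $V(f)=\mu_f(S)$. By Step 2, $V(f_Eg)=\mu_f(E)+\mu_g(E^c)$, so $V$ is additive. Since $\mu_o=0$, we have $V(f[E])=\mu_f(E)$. Thus the $\mu_f$ are the contributions of $V$, they are divisible, and the following holds.

> (R) If $a$ and $b$ are restrictions of a single act, then $a\succsim b$ if and only if $V(a)\ge V(b)$.

In particular, (R) applies to an arbitrary act and $o$. It also applies to any two acts that are supported in disjoint events, since these can be spliced together.

∘ **Step 3:** If $V(f)>V(g)$, then $f\succ g$.

If $V(f)\ge0\ge V(g)$, compare both acts with $o$ using (R). Otherwise the two values are both positive or both negative. Reversing the preference and negating $V$ exchanges these cases, so assume that $c=V(g)>0$. By Lemma 2, there is a partition $E_1,E_2,E_3$ of $S$ with
$$\gamma_i=\mu_g(E_i)\in(0,c/2)\quad\text{for each }i.$$
We first establish a rule for changing an act on one cell.

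> (C) If $a$ and $b$ are supported in $E_i$, $V(a)>V(b)$, and $0\le V(b)\le\gamma_i$, then $a_{E_i}h\succ b_{E_i}h$ for every act $h$.

Indeed, $\mu_g(E_i^c)=c-\gamma_i>V(b)\ge0$. By Lemma 2, there is $D\subseteq E_i^c$ with $V(b)<\mu_g(D)<V(a)$. By (R), $a\succ g[D]\succ b$, and P2 gives (C).

Next we simplify $f$. Let $\varphi_i=\mu_f(E_i)$, and choose $\theta\in(0,1)$ with $c<\theta\sum_i\max\{\varphi_i,0\}<V(f)$. If $\varphi_i>0$, use Lemma 2 to choose $C_i\subseteq E_i$ with $\mu_f(C_i)$ positive and close to $\theta\varphi_i$. Otherwise let $C_i=\emptyset$. For close enough choices, $f'=f[C_1\cup C_2\cup C_3]$ satisfies $c<V(f')<V(f)$, and $f\succ f'$ by (R). Replacing $f$ with $f'$, we may assume that for each $i$, either $\varphi_i=\mu_f(E_i)>0$ or $f$ agrees with $o$ on $E_i$.

Let $I=\{i:\varphi_i>\gamma_i\}$, and let $0<\varepsilon<(V(f)-c)/3$. Using Lemma 2, choose events $A_i\subseteq E_i$ as follows.

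- If $i\in I$, then $\gamma_i<\mu_f(A_i)<\gamma_i+\varepsilon$.
- If $i\notin I$ and $\varphi_i>0$, then $\max\{0,\varphi_i-\varepsilon\}<\mu_g(A_i)<\varphi_i$.
- If $f$ agrees with $o$ on $E_i$, then $A_i=\emptyset$.

Define three acts cell by cell:

| | on $E_i$ with $i\in I$ | on $E_i$ with $i\notin I$ |
|---|---|---|
| $k$ | $f$ | $g$ |
| $k_1$ | $f$ | $g[A_i]$ |
| $k_2$ | $f[A_i]$ | $g$ |

Applying (C) in turn to the cells with $i\notin I$ and $\varphi_i>0$ gives $f\succsim k_1$. Applying it to the cells with $i\in I$ gives $k_2\succsim g$. Finally, $k_1$ and $k_2$ are both restrictions of $k$, and
$$V(k_1)-V(k_2)\ge V(f)-c-3\varepsilon>0.$$
Thus $k_1\succ k_2$ by (R), and so $f\succ g$. □

∘ **Step 4:** If $V(f)=V(g)$, then $f\sim g$.

Suppose instead that $f\succ g$. By (R), the common value is not zero. If it is positive, take a partition of $S$ whose cells satisfy $o_Ef\succ g$. Some cell has $\mu_f(E)>0$, so $V(o_Ef)<V(g)$, contradicting Step 3. If it is negative, take a partition of $S$ whose cells satisfy $f\succ o_Eg$. Some cell has $\mu_g(E)<0$, so $V(o_Eg)>V(f)$, again contradicting Step 3. □

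∘ **Step 5:** Conclude.

By Steps 3 and 4, $V$ represents the preference. Let $V'$ be any additive representation, with contributions $\mu'_f$. Each $\mu'_f$ represents $\succsim_f$, so Proposition 1 gives $\mu'_f=c_f\mu_f$ for some $c_f>0$. If $f$ is active on $S$, take a link $(D,D',k)$ for it. Within $D$ we have $\mu'_k=\mu'_f$ and $\mu_k=\mu_f$, so $c_k=c_f$. Using $D'$ in the same way gives $c_k=c_r$. If $f$ is not active on $S$, then $\mu'_f=\mu_f=0$. Hence $V'=V'(o)+c_rV$. ∎

## Appendix E - Restoring P3 or P4

In this appendix, we prove the two corollaries. Fix a constant act $o$. Under P1, P2, and P6, Theorem 1 gives an additive representation with $V(o)=0$, so $V(f)=\sum_x\mu_x(f^{-1}(x))$. For all outcomes $x$ and $y$,
$$(\mu_x-\mu_y)(E)=V(x_Ey)-V(y).$$
This is the contribution of $x$ relative to the reference act $y$. Since P6 also holds at $y$, Theorem 1 and its uniqueness statement show that this charge is divisible.

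**Proof of Corollary 1:** Assume the postulates. Every difference $\mu_x-\mu_y$ vanishes on null events. By P3, its value on each non-null event has the sign of $V(x)-V(y)$. This gives both conditions.

Conversely, the representation gives P1 and P2. If the nonzero differences vanish on $E$, then they vanish on its subevents, so $E$ is null. On a non-null event, each difference therefore has the same sign as on $S$, which is P3. For P6, let $f\succ g$ and $x\in X$. Let $\rho$ be the sum of the non-negative charges $|\mu_x-\mu_y|$ over the finitely many outcomes $y$ of $f$ and $g$. Taking common refinements shows that $\rho$ is divisible, and any partition of $S$ with $\rho(E)<V(f)-V(g)$ satisfies P6. ∎

**Proof of Corollary 2:** Assume the postulates, and let $u(x)=V(x)$. For $x\succ y$, the divisible charge $(\mu_x-\mu_y)/(u(x)-u(y))$ assigns one to $S$. By P4, all these charges represent the same ranking, so by Proposition 1 they equal a single charge $P$. Thus $\mu_x-\mu_y=(u(x)-u(y))P$ whenever $x\not\sim y$. If $x\sim y$, then P5 provides an outcome that is indifferent to neither, and subtraction gives the same identity. Taking $y=o$ yields $\mu_x=u(x)P$. Uniqueness follows from the uniqueness of $V$.

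Conversely, the representation gives P1, P2, P4, and P5. For P6, let $f\succ g$ and $x\in X$. Take a partition of $S$ on whose cells both acts are constant, and divide each cell into events $E$ with $|P(E)|<\varepsilon$. Changing either act to $x$ on such an event changes its value by at most $\varepsilon\max_y|u(x)-u(y)|$, where $y$ ranges over the outcomes of $f$ and $g$. A small enough $\varepsilon$ gives P6. ∎

## Appendix F - Integral representation

In this appendix, we prove Theorem 2. We use the measurable projection and selection theorems (Castaing and Valadier, 1977, Theorems III.22 and III.23). These state that if $N\subseteq S\times X$ is product measurable and $P$ is a countably additive probability on $\mathcal A$, then the projection of $N$ onto $S$ is measurable in the $P$-completion, and on this projection there is a completion-measurable function whose graph lies in $N$.

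**Proof of Theorem 2:** Let $d$ be the metric on $X$, fix an enumerated countable dense set $Q\subseteq X$, and fix a constant act $o$.

Suppose first that the representation holds. Then P1 and P2 are immediate. The function $b(s)=\sup_x|u(s,x)|=\sup_{q\in Q}|u(s,q)|$ is integrable. Otherwise, since $P$ is atomless, there is a finite, measurable, non-integrable $w$ with $0\le w\le b$. The act that selects the first $q$ with $|u(s,q)|>w(s)-1$ would then have a non-integrable integrand. Dominated convergence now gives continuity.

If $E$ is not null, then for some acts $f$ and $h$, the event $\{s\in E:u(s,f(s))\ne u(s,h(s))\}$ has positive probability. Each of its subevents of positive probability is non-null. Since $P$ is atomless, this gives no atoms.

Conversely, assume the four axioms. The first two steps adapt the standard derivation of fine partitions from monotone continuity (Villegas, 1964; Arrow, 1970).

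∘ **Step 1:** Each family of pairwise disjoint non-null events is countable.

Let $(E_i)$ be such a family. By P2, for each $i$ there is an act $a_i\not\sim o$ supported in $E_i$. Any sequence of distinct $a_i$ converges pointwise to $o$. By continuity, if $a_i\succ o$, then the number $n(i)$ of indices $j$ with $a_j\succsim a_i$ is finite. At most $n$ such indices have $n(i)\le n$, because the lowest ranked of any $n+1$ of them has $n(i)>n$. Hence only countably many $a_i$ are ranked above $o$. The same argument applies to those ranked below $o$. □

∘ **Step 2:** The preference satisfies P6 at $o$.

Let $f\succ g$. Call an event *harmless* if each of its subevents $D$ satisfies $o_Df\succ g$ and $f\succ o_Dg$. Null events are harmless. Moreover, if each state belongs to only finitely many terms of a sequence $(E_n)$, then some $E_n$ is harmless. Otherwise, one of the two comparisons fails for subevents $D_n\subseteq E_n$ for infinitely many $n$, and continuity gives $g\succsim f$.

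By no atoms, each non-null event contains an infinite sequence of disjoint non-null events, and hence a harmless non-null event. Take a maximal disjoint family of harmless non-null events. By Step 1, we can list it as $G_1,G_2,\dots$, adding empty sets if it is finite. By maximality, the complement of its union is null. Some tail $\bigcup_{m\ge n}G_m$ is harmless. This tail, that complement, and $G_1,\dots,G_{n-1}$ form the required partition. □

∘ **Step 3:** Construct $P$.

Theorem 1 gives an additive representation with $V(o)=0$ and divisible contributions. By Lemma 2, the range of $V$ is a dense subset of an interval. It follows that $V(f_n)\to V(f)$ whenever $f_n\to f$ pointwise. Otherwise, some $V(g)$ would lie strictly between $V(f)$ and all values along a subsequence, contradicting continuity.

Thus each $\mu_f$ is countably additive, and so is a finite signed measure. Divisibility on the two parts of its Hahn decomposition shows that its total variation $|\mu_f|$ is atomless. Each act is a pointwise limit of simple acts with values in $Q$, and $V$ is not constant, so some $\mu_q$ with $q\in Q$ is nonzero. Choose $c_q>0$ so that $P=\sum_{q\in Q}c_q|\mu_q|$ is a probability. It is atomless.

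Let $v(\cdot,q)$ be a real-valued density of $\mu_q$ with respect to $P$. If $f$ takes values in $Q$, then $\mu_f=\mu_q$ within $f^{-1}(q)$ for each $q$, so $s\mapsto v(s,f(s))$ is a density of $\mu_f$. □

∘ **Step 4:** Construct densities for all acts.

With $q$ ranging over $Q$, define
$$\overline u(s,x)=\inf_n\ \sup_{d(q,x)<1/n}v(s,q),\qquad \underline u(s,x)=\sup_n\ \inf_{d(q,x)<1/n}v(s,q).$$
These extended-real functions are product measurable. In $x$, the first is upper semicontinuous and the second is lower semicontinuous.

We claim that for each act $f$, the function $h(s)=\overline u(s,f(s))$ is a density of $\mu_f$. Let $f_n(s)$ be the first $q$ with $d(q,f(s))<1/n$ for which $\arctan v(s,q)$ is within $1/n$ of its supremum over all such $q$. Then $f_n\to f$ pointwise, and $h_n(s)=v(s,f_n(s))\to h(s)$ for each $s$. By Step 3,
$$\int_Eh_n\,dP=V(f_n[E])\longrightarrow V(f[E])=\mu_f(E)\quad\text{for each event }E.\tag{2}$$
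In particular, $\mu_f$ is absolutely continuous with respect to $P$.

By Egorov's theorem, almost all of $S$ is a countable disjoint union of events on each of which $\arctan h_n$ converges uniformly and $h$ is either bounded, identically $+\infty$, or identically $-\infty$. By (2), events of the last two kinds have probability zero. Within events of the first kind, (2) gives $\mu_f(E)=\int_Eh\,dP$. This proves the claim, and the same argument applies to $\underline u$. □

∘ **Step 5:** Conclude.

Let $N$ be the set of $(s,x)$ at which $\overline u$ and $\underline u$ fail to be finite and equal. By Step 4, each act $f$ satisfies $(s,f(s))\notin N$ for almost every $s$. On the other hand, take a measurable selection from $N$, extend it by a constant, and modify it on a set of probability zero so that it is $\mathcal A$-measurable. This gives an act with $(s,f(s))\in N$ for almost every $s$ in the projection of $N$. That projection is therefore contained in an event $Z$ with $P(Z)=0$.

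Define $u(s,x)=\overline u(s,x)$ for $s\notin Z$, and $u(s,x)=0$ for $s\in Z$. For each $s$, the function $u(s,\cdot)$ is finite and both upper and lower semicontinuous, so it is continuous. By Step 4, $s\mapsto u(s,f(s))$ is integrable for each act $f$, and its integral is $\mu_f(S)=V(f)$. ∎
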